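# Global convergence of unmodified alternating methods for low-rank tensor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing convergence theorems for alternating tensor approximation beyond rank one either modify the algorithm or assume that its iterates stay nondegenerate. We remove these provisos for two standard methods. For a generic real tensor, the higher-order orthogonal iteration (HOOI) converges linearly from every start with nonzero objective, and from almost every start its limit is a strict local optimum. Genericity is necessary: on an explicit tensor, HOOI has uniquely determined steps and approaches a cycle of six non-stationary points. In contrast, alternating least squares on any tree tensor network converges for every tensor and every start. This covers tensor trains and the alternating polar decomposition method for Tucker approximation.

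## 1. Introduction

Let $\mathbb V=\mathbb R^{n_1}\otimes\cdots\otimes\mathbb R^{n_k}$ with $k\ge3$, let $N=\dim\mathbb V$, and let $A\in\mathbb V$. Let $X$ be the product of the Grassmannians of $r_i$-dimensional subspaces of $\mathbb R^{n_i}$. For $x=(U_1,\dots,U_k)\in X$, let $P_i=P_{U_i}$ be the orthogonal projector onto $U_i$, acting in mode $i$. Put

$$B(x)=P_1\cdots P_kA,\qquad F(x)=\|B(x)\|^2,\qquad C_i(x)=\Big(\prod_{j\ne i}P_j\Big)A.$$

Maximizing $F$ gives the best approximation of $A$ with orthonormal factors and an $r_1\times\cdots\times r_k$ core, known as the Tucker approximation.

We regard $C_i(x)$ as an $n_i\times m_i$ matrix, where $m_i=\prod_{j\neq i}r_j$. An $r_i$-dimensional subspace $U$ is *dominant* for $C_i$ if it maximizes $\|P_UC_i\|$. A *run* of HOOI [3] is a sequence $x^0,x^1,\dots$ in which step $t$ replaces $U_i$, for $i\equiv t \pmod k$, by a dominant subspace of $C_i(x^{t-1})$. Ties may be broken arbitrarily.

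### Previous results

**Rank one.** Wang and Chu [21] proved convergence for generic tensors, and Uschmajew [20] proved it for all tensors. Hu and Li [6] proved a generic linear rate.

**Diagonal cores.** Hu and Ye [7] asked whether these properties extend to higher rank, for an algorithm as close as possible to the classical one. For diagonal cores they obtained them after adding proximal corrections and truncations; see also [8]. They left a proof of almost sure convergence to a local optimum for future work.

**HOOI.** Xu [22] proved convergence under the assumption that some accumulation point $x^*$ satisfies

$$\sigma_{r_i}(C_i(x^*))>\sigma_{r_i+1}(C_i(x^*))\quad\text{for all } i. \tag{1}$$

Singular values beyond the rank are taken to be zero. Li, Wang and Yang [13] recently analysed HOOI and the polar iteration of Kroonenberg and de Leeuw [10]. Their convergence results also need gap or rank conditions at an accumulation point. Li and Zhang [12] treat the polar iteration under a rank condition or with a shift.

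**Tensor trains.** For alternating least squares (ALS) in the tensor-train format [5], Rohwedder and Uschmajew [19] proved local convergence. Espig, Hackbusch and Khachatryan [4] obtained global results under assumptions on the iterates.

**Saddle points.** The standard avoidance theorems need the iteration to be a local diffeomorphism [11], or at least to pull null sets back to null sets [17]. A HOOI sweep has neither property, since it forgets $U_1$.

### New results

"Generic" means outside a proper algebraic subset of $\mathbb V$.

**Theorem 1.** Suppose that $2\le r_i<n_i$ and $r_i\le m_i$ for all $i$.

**(a)** For generic $A$, every HOOI run with $F(x^0)>0$ converges R-linearly. Its limit is a nondegenerate critical point of $F$ and satisfies (1).

**(b)** For almost every $A$ and almost every $x^0$, every step is uniquely determined and the Hessian of $F$ at the limit is negative definite. In particular, the limit is a strict local maximizer.

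The condition $r_i\le m_i$ holds for the multilinear rank of every tensor. The proof also applies when all $r_i=1$, since Section 3 is then trivial. So (b) holds for the higher-order power method as well.

**Theorem 2.** There are a $20\times20\times20$ tensor and a HOOI run of rank $(17,17,17)$ with the following properties. Every step is uniquely determined, the run has six accumulation points, and none of them is a critical point of $F$.

**Theorem 3.** Apply one-site ALS on a tree tensor network, with sweeps as defined in Section 7, to either of the following objectives:

1. a strongly convex real-analytic function $f$, such as $\|A-B\|^2$ or the energy of a positive definite linear system;
2. the Rayleigh quotient $f$ of a symmetric operator $H$ (one-site DMRG), with initial value below the second smallest eigenvalue $\lambda_2(H)$.

Then the tensors $B_t$ produced satisfy $\sum_t\|B_{t+1}-B_t\|<\infty$. Their limit $B^*$ is a critical point of $f$ on the manifold of tensors with the same tree ranks as $B^*$. No rank condition on the iterates or the limit is needed.

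**Corollary.** Update an orthonormal basis $W_i$ of $U_i$, cyclically in $i$, to any orthonormal polar factor of $C_iC_i^TW_i$. Then $B(x^t)$ converges for every tensor and every start.

These results concern real tensors. They do not settle the unmodified diagonal-core method of [7], or ALS in the canonical format.

Below, "dimension" means semialgebraic dimension. We use the fibre-dimension theorem, smooth stratification and the semialgebraic Sard theorem [2]. The *mode-$l$ Gram matrix* of a tensor $B$ is $B_{(l)}B_{(l)}^T$, where $B_{(l)}$ is the mode-$l$ unfolding.

## 2. Multiple eigenvalues of Gram matrices

Symmetric matrices with an eigenvalue of multiplicity at least $\alpha$ have codimension

$$\kappa(\alpha)=\binom{\alpha+1}2-1=\binom\alpha2+\alpha-1 .$$

We need this codimension to survive linear constraints on a Gram factor.

**Lemma 4.** Let $\mathcal E\subset\mathbb R^{r\times p}$ be a linear subspace of codimension $e\le p-r$, and let $M_0$ be symmetric. The matrices $S\in\mathcal E$ for which $M_0+SS^T$ has an eigenvalue of multiplicity at least $\alpha$ have codimension at least $\kappa(\alpha)$ in $\mathcal E$. The same holds inside each sphere $\{S\in\mathcal E:\|S\|=\sigma\}$ with $\sigma>0$.

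*Proof.* The multiplicity condition is invariant under adding multiples of $I$. It therefore also has codimension $\kappa(\alpha)$ among matrices of fixed trace. So both claims follow once we show that every set $\mathcal O=\{S:SS^T=M\}$ satisfies

$$\dim(\mathcal O\cap\mathcal E)\le rp-\binom{r+1}2-e. \tag{2}$$

If $M\succeq0$ has rank $\ell$, then $\mathcal O$ is a Stiefel manifold of dimension $\ell p-\binom{\ell+1}2$. For $\ell<r$ this is at most $rp-\binom{r+1}2-(p-r)$, which gives (2).

Let $\ell=r$. Take a point $S$ of a top-dimensional smooth stratum $\Sigma$ of $\mathcal O\cap\mathcal E$. If $\mathcal E$ is transversal to $\mathcal O$ at $S$, then (2) holds. Otherwise some nonzero normal vector $HS$ of $\mathcal O$, with $H$ symmetric, is orthogonal to $\mathcal E$. Differentiating $SS^T=M$ twice along any curve in $\Sigma$ through $S$ gives

$$\operatorname{tr}(H\dot S\dot S^T)=-\langle HS,\ddot S\rangle=0 .$$

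Choose $u$ with $u^THu\ne0$. Then $T_S\Sigma$ meets the subspace $\{uw^T:Sw=0\}$ of $T_S\mathcal O$ only in $0$. That subspace has dimension $p-r\ge e$, which proves (2). ∎

## 3. Ties cannot persist

Let $U$ be an $r$-dimensional dominant subspace of an $n\times m$ matrix $C$, and put $B=P_UC$. The singular value decomposition gives

$$(C-B)B^T=0,\qquad\text{and}\qquad C=B\ \text{ if }\operatorname{rank}B<r. \tag{3}$$

Let $U'$ also be dominant, and put $B'=P_{U'}C$. We call the passage from $U$ to $U'$ a *jump* if $B'\neq B$.

At a jump, $\sigma:=\sigma_r(C)=\sigma_{r+1}(C)>0$, and $B,B'$ have column spaces $U\ne U'$. Both spaces contain all left singular vectors with singular value above $\sigma$. Their remaining directions are singular vectors for $\sigma$. The *multiplicity* of the jump is the multiplicity of $\sigma$ as a singular value of $B$.

**Lemma 5.** Fix $U$ and $B$, and put $h=(n-r)(m-r)$. Consider the pairs $(C,U')$ such that $U$ and $U'$ are dominant for $C$ and $P_UC=B$.

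1. The pairs with $U'=U$ have dimension at most $h$. If $m\ge2r$, the same bound holds for all pairs without a jump.
2. The jumps of multiplicity $\alpha$ have dimension at most $h+\binom\alpha2$.
3. Suppose that $\mathbb R^m=\mathbb R^{r'}\otimes\mathbb R^p$ with $p\ge r+r'-1$. Require also that the Gram matrix of $B'$ in the mode $\mathbb R^{r'}$ have an eigenvalue of multiplicity at least $\alpha'$. Then the bound in part 2 decreases by $\kappa(\alpha')$.

*Proof.* (1) If $\operatorname{rank}B=r$, then by (3) the matrix $D=C-B$ is a map from $\operatorname{row}(B)^\perp$ to $U^\perp$. It has $h$ parameters, and the absence of a jump forces $U'=U$. If $\operatorname{rank}B<r$, then $C=B$ and $U'$ has at most $r(n-r)$ parameters. This is at most $h$ when $m\ge 2r$.

(2) Put $W=U\cap U'$ and $a=r-\dim W$. Choose an orthonormal basis $u_1,\dots,u_a$ of $U'\ominus W$, and set

$$z_i=C^Tu_i/\sigma,\qquad y_i=(I-P_U)u_i .$$

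Then $Cz_i=\sigma u_i$, so $u_i=Bz_i/\sigma+y_i$. The $y_i$ are linearly independent because $(U'\ominus W)\cap U=0$. We count these data in four stages.

- The space $U\ominus W$ lies in the $\alpha$-dimensional singular space of $B$ for $\sigma$. This gives $a(\alpha-a)$ parameters.
- The $z_i$ are orthonormal and orthogonal to the $(r-a)$-dimensional space $B^TW$. This gives $a(m-r)+\binom a2$ parameters.
- The $y_i\in U^\perp$ have the prescribed nonsingular Gram matrix $\big(\delta_{ij}-\langle Bz_i,Bz_j\rangle/\sigma^2\big)$. This gives $a(n-r)-\binom{a+1}2$ parameters.
- The map $D:\operatorname{row}(B)^\perp\to U^\perp$ satisfies $Dz_i=\sigma y_i$ and $D^Ty_i=\sigma z_i-B^Tu_i$. So both $D$ and $D^T$ are prescribed on $a$-dimensional subspaces. This leaves $(n-r-a)(m-r-a)$ parameters.

Each pair $(C,U')$ has been counted once for each choice of basis, so we subtract $\dim O(a)=\binom a2$. The total is

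$$h+a\alpha-\binom{a+1}2=h+\sum_{i=1}^a(\alpha-i)\le h+\binom\alpha2 .$$

(3) We have $B'=P_WB+\sigma\sum_iu_iz_i^T$. Reshape $\sigma z_a$ as an $r'\times p$ matrix $S$. The Gram matrix in question is then $M_0+SS^T$, where $M_0$ depends only on $B,W,z_1,\dots,z_{a-1}$. Given these data, $S$ ranges over a sphere in a subspace of codimension $r-1\le p-r'$. By Lemma 4, the second stage loses $\kappa(\alpha')$ parameters. The other stages keep their bounds. ∎

A *flat run* is a HOOI run indexed by $\mathbb Z$ on which $F$ is a positive constant. At each of its steps, the old and the new subspace are both dominant. Relabel the modes cyclically so that $r_1=\max_i r_i$.

**Proposition 6.** For generic $A$, no flat run has a jump in any of the modes $2,\dots,k$.

*Proof.* A *window of length $j$* consists of subspaces $(U_1,\dots,U_k)\in X$, a tensor $B_0\in\bigotimes_iU_i$, and pairs $(C_i,U_i')$ for $1\le i\le j$. We require

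$$C_i\in L_i:=U_1'\otimes\cdots\otimes U_{i-1}'\otimes\mathbb R^{n_i}\otimes U_{i+1}\otimes\cdots\otimes U_k .$$

We also require that $U_i$ and $U_i'$ be dominant for $C_i$, that $U_1'=U_1$, and that

$$P_{U_i}C_i=B_{i-1},\qquad\text{where } B_i:=P_{U_i'}C_i .$$

Let $\mathcal D_j$ be the semialgebraic set of these windows. Put

$$d_j=\prod_ir_i+\sum_{i=1}^kr_i(n_i-r_i)+\sum_{i=1}^j(n_i-r_i)(m_i-r_i).$$

Reading a flat run from just after a mode-1 step gives a window in $\mathcal D_k$ with $C_i=P_{L_i}A$ for all $i$.

*Step 1: a window imposes $d_k$ linear conditions on $A$.* It determines the components of $A$ in the spaces

$$\bigotimes_iU_i\qquad\text{and}\qquad (I-P_{U_i})L_i\quad(1\le i\le k). \tag{4}$$

These spaces are mutually orthogonal: $(I-P_{U_i})L_i$ has $U_i^\perp$ in mode $i$, while all earlier spaces have $U_i$ there. Their dimensions add up to $\prod_i r_i+\sum_i(n_i-r_i)m_i=d_k$.

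*Step 2: for generic $A$, the windows of flat runs lie in a fixed set of dimension at most $d_k$.*

For $l>j$, let $\mathcal D_j(l,\alpha)$ consist of the windows in which the mode-$l$ Gram matrix of $B_j$, restricted to $U_l$, has an eigenvalue of multiplicity at least $\alpha$. Consider the bounds

$$\dim\mathcal D_j\le d_j,\qquad \dim\mathcal D_j(l,\alpha)\le d_j-\kappa(\alpha). \tag{5}$$

They hold for $j=0$ by Lemma 4 with $e=0$, and for $j=1$ by Lemma 5(1). These two cases do not use the maximality of $r_1$.

Let $k\ge4$. For $2\le j<l$, maximality of $r_1$ gives

$$m_j\ge2r_j,\qquad m_j/r_l\ge2r_1\ge r_j+r_l .$$

The first inequality also holds for $j=k$. So Lemma 5 applies at each step $j\ge2$, and we prove (5) by induction. Extensions without a jump have $B_j=B_{j-1}$ and obey (5) by part 1. Jumps of multiplicity $\alpha$ lie over $\mathcal D_{j-1}(j,\alpha)$. Their excess $\binom\alpha2$ is at most $\kappa(\alpha)$, so they obey (5) by parts 2 and 3. Hence $\dim\mathcal D_k\le d_k$.

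Let $k=3$. Suppose that a flat run has a jump of multiplicity $\alpha\ge2$. Temporarily label its mode as 2. The jump and its two neighbouring steps give a window in which we may take $U_3'=U_3$. By (5) for $j=1$ and Lemma 5, such windows have dimension at most

$$d_3-\kappa(\alpha)+\binom\alpha2<d_3 .$$

By Step 1, the compatible tensors $A$ have dimension less than $N$. So for generic $A$ all jumps have multiplicity one. Now return to the labelling with $r_1$ maximal, in which $m_j\ge2r_j$ for $j=2,3$. By parts 1 and 2 of Lemma 5, the windows whose jumps all have multiplicity one have dimension at most $d_3$.

*Step 3: a jump imposes one more condition.* At the next mode-1 step of the flat run, $U_1$ is dominant again. By (3),

$$\langle A,u\otimes z\rangle=0\quad\text{for all }u\in U_1^\perp\text{ and all rows }z\text{ of }(B_k)_{(1)} .$$

Suppose that the window contains a jump, and let the last one be in mode $j\ge2$. Then $B_k=B_j$ has mode-$j$ column space $U_j'\ne U_j$. So some row $z$ lies outside $U_2\otimes\cdots\otimes U_k$.

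The projector $I-P_{U_1}$ maps every space in (4) into $U_1^\perp\otimes U_2\otimes\cdots\otimes U_k$. Hence for $0\ne u\in U_1^\perp$, the tensor $u\otimes z$ is not in their span, and the new linear condition is independent of those in Step 1. By Step 2, the tensors $A$ admitting such a window have dimension at most

$$d_k+(N-d_k-1)<N. \qquad∎$$

## 4. Proof of Theorem 1(a)

### Generic critical points

Let $\mathcal M_s$ be the manifold of tensors of multilinear rank $s$, where $1\le s_i\le r_i$. For $B\in\mathcal M_s$, let $E_i$ and $V_i\subset\bigotimes_{j\ne i}E_j$ be the column and row spaces of $B_{(i)}$. The tangent space is [9]

$$T_B\mathcal M_s=\bigotimes_iE_i+\sum_i\mathbb R^{n_i}\otimes V_i .$$

The normal space therefore contains

$$N_i=E_i^\perp\otimes\Big(\big(\textstyle\bigotimes_{j\ne i}E_j\big)\ominus V_i\Big),\qquad N_{ij}=E_i^\perp\otimes E_j^\perp\otimes\textstyle\bigotimes_{l\ne i,j}E_l .$$

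The normal bundle of $\mathcal M_s$ has dimension $N$. The critical points of $\|A-\cdot\|^2$ on $\mathcal M_s$ form the fibre over $A$ of the map $(B,R)\mapsto B+R$ on this bundle. For generic $A$, Sard's theorem shows that they are finite in number and nondegenerate [16, §6].

Moreover, a generic fibre avoids any given semialgebraic subset of the bundle of dimension less than $N$. So for generic $A$, all $s$, and every critical point $B$, the residual $R=A-B$ has the following properties.

- **(G1)** If $N_i\ne0$, the component $D_i$ of $R$ in $N_i$ is nonzero.
- **(G2)** $\sigma_1((D_i)_{(i)})\ne\sigma_{s_i}(B_{(i)})$.
- **(G3)** If $s_l=1$ for all $l\ne i,j$, the component of $R$ in $N_{ij}$ is a matrix of maximal rank.

Indeed, each property fails only on a lower-dimensional subset of each normal space.

**Proposition 7.** For generic $A$, every flat run is constant. The possible constant values form a finite set of nondegenerate critical points of $F$, and each satisfies (1).

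*Proof.* Take a window of the run. By Proposition 6, $B_1=\cdots=B_k=:B\ne0$. Let $s$ be the multilinear rank of $B$, and put $R=A-B$. Then $E_i\subset U_i\cap U_i'$ and $P_{L_i}R=C_i-B$. By (3), $R$ is normal to $\mathcal M_s$ at $B$. So (G1)–(G3) apply.

Suppose that $s_i<r_i$. Then (3) gives $R\perp L_i$. Since $N_i\subset L_i$, property (G1) forces $N_i=0$, that is, $s_i=\prod_{l\ne i}s_l$. As $s_i<r_i\le m_i$, some $j\ne i$ also has $s_j<r_j$. The same argument gives $R\perp L_j$ and $s_j=\prod_{l\ne j}s_l$. Together the two identities give $s_l=1$ for all $l\ne i,j$.

The mode-$j$ factor of $L_i$ has dimension $r_j>s_j$, so it contains a nonzero vector of $E_j^\perp$. Since $R\perp L_i$, this vector is a null vector of the matrix in (G3). Likewise $R\perp L_j$ gives a null vector on the other side. A matrix of maximal rank cannot have both. Hence $s=r$.

It follows that $U_i=U_i'=E_i$ and $C_i=B+D_i$. Dominance and (G2) give (1) at $x^*=(E_1,\dots,E_k)$. All dominant subspaces at $x^*$ are therefore unique, and the run is constant in both time directions. There are finitely many possible $B$, and hence finitely many $x^*$.

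Near $B$, the points of $\mathcal M_r$ are uniquely of the form $B(x)+G$, with $G$ small in the tensor product of the subspaces of $x$. In these coordinates,

$$\|A-B(x)-G\|^2=\|A\|^2-F(x)+\|G\|^2 .$$

Since $B$ is a nondegenerate critical point, so is $x^*$. ∎

### Convergence

Consider any run with $F(x^0)>0$. The values $F(x^t)$ increase to a limit $F^*>0$. Since $X$ is compact and dominance is a closed condition, any sequence of time shifts tending to infinity has a subsequence converging pointwise to a shifted flat run.

By Proposition 7, the run has finitely many accumulation points, and $\operatorname{dist}(x^t,x^{t+1})\to0$. It therefore converges to one of them, $x^*$.

### The rate

By (1), each step is a smooth map near $x^*$, and so is the full sweep $T$. In product coordinates centred at $x^*$, write

$$F(x)=F^*+Q(x)+O(|x|^3).$$

The quadratic form $Q$ is nondegenerate, and its diagonal blocks are negative definite by (1). By the implicit function theorem, $J=DT(x^*)$ is one sweep of exact block maximization of $Q$.

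Thus $Q(Jv)\ge Q(v)$. Equality means that no block moves, so $\nabla Q(v)=0$ and $v=0$. Hence, for some $c>0$,

$$Q(Jv)-Q(v)\ge2c|v|^2. \tag{6}$$

For iterates $x$ near $x^*$ at the start of a sweep, it follows that

$$c|x|^2\le F(Tx)-F(x)\le F^*-F(x)\le c'|x|^2 .$$

Each sweep therefore multiplies $F^*-F$ by at most $1-c/c'$, and $|x|$ decays geometrically. The intermediate iterates are smooth functions of $x$, so they converge at the same rate. ∎

## 5. Proof of Theorem 1(b)

The difficulty is that a singular map can send an open set into the stable manifold of a saddle. We show that each iterate of $T$ has almost everywhere constant rank, and that this excludes such behaviour.

### Complex runs

Let $X_{\mathbb C}$ consist of the tuples of complex symmetric idempotent matrices $P_i$ of rank $r_i$. It is a Zariski-open subset of a product of complex Grassmannians, so it is connected. For complex $A$, put

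$$M_i=A_{(i)}\Big(\bigotimes_{j\ne i}P_j\Big)A_{(i)}^T .$$

This matrix has rank at most $q_i=\min(n_i,m_i)$.

A *complex step* replaces $P_i$ by any rank-$r_i$ spectral projector of $M_i$ belonging to a set of nonzero eigenvalues. Let $\Gamma_t$ be the set of sequences $(A,x^0,\dots,x^t)$ obtained by $t$ complex steps. Spectral projectors continue uniquely and holomorphically under small perturbations. So $\Gamma_t$ is a complex manifold, and $\Gamma_t\to\Gamma_{t-1}$ is a local biholomorphism.

Let $\Gamma_{t-1}^\circ\subset\Gamma_{t-1}$ be the set where the matrix $M_i$ used in step $t$ has $q_i$ distinct nonzero eigenvalues. It is the complement of the zero set of a holomorphic function.

**Lemma 8.** For every $t\geq1$, the set $\Gamma_{t-1}^\circ$ is nonempty and $\Gamma_t$ is connected.

*Proof.* The space $\Gamma_0$ is connected. Assume that $\Gamma_{t-1}$ is connected. Let $i$ be the mode of step $t$, let $j$ be the next mode, and write $r=r_i$ and $q=q_i$.

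If $\Gamma_{t-1}^\circ$ is nonempty, it is connected and dense. Its preimage is then dense in $\Gamma_t$, and is a covering whose fibre consists of the $r$-subsets of the $q$ eigenvalues. It suffices to show that loops in $\Gamma_{t-1}^\circ$ induce every permutation of these eigenvalues.

*Constant sequences.* Fix a real tensor of multilinear rank $(r_1,\dots,r_k)$. Let $x_*=(U_1,\dots,U_k)$ be its column spaces, and define $V_i,N_i,N_{ij}$ as in Section 4. Consider the complex tensors

$$A=B+D+K,\qquad B\in(U_i\otimes V_i)_{\mathbb C},\quad D\in(N_i)_{\mathbb C},\quad K\in(N_{ij})_{\mathbb C}.$$

At $x_*$ we have $M_l=B_{(l)}B_{(l)}^T$ for $l\neq i$. We also have $M_i=BB^T\oplus DD^T$, where $B$ is viewed as an $r\times r$ matrix and $D$ as an $(n_i-r)\times(m_i-r)$ matrix. For generic $B$ and $D$, the constant sequence $x_*$ therefore lies in $\Gamma_{t-1}^\circ$.

A generic complex matrix factors as $O_1\Sigma O_2$, with $O_1,O_2$ in the connected special orthogonal groups and $\Sigma$ diagonal. The squares of the diagonal entries can be put in any order. Removing a proper algebraic subset from this parameter space leaves it connected. So loops of constant sequences permute the eigenvalues of $BB^T$ and the nonzero eigenvalues of $DD^T$ arbitrarily and independently.

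If $q=r$, we are done. Otherwise it remains to find one transposition between these two groups.

*A nearly tied constant sequence.* Take $B$ and $D$ real and generic. Scale $D$ so that its largest singular value equals the smallest singular value $\sigma$ of $B$. Let $u\in U_i$ and $w\in U_i^\perp$ be the corresponding unit left singular vectors. Put

$$A_g=B+(1-g)D+K .$$

Use graph coordinates $y=(y_l)_{l\ne i}$, with $y_l:U_l\to U_l^\perp$, for the other subspaces. For $(g,y)$ near $0$, the two colliding eigenvalues of $M_i$ have a two-dimensional spectral subspace. Choose a holomorphic basis of it that is orthonormal for the bilinear form and equals $(u,w)$ when $y=0$. In this basis, the traceless part of $M_i$ is

$$\begin{pmatrix}a&b\\ b&-a\end{pmatrix},\qquad a(g,0)=\sigma^2g+O(g^2),\quad b(g,0)=0 .$$

Let $B_u$ and $K_w$ denote contractions in mode $i$. Differentiating $w^TM_iu$ shows that the linear form $\beta=\partial_yb(0,0)$ is

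$$\beta(y)=\langle K_w,\,y_jB_u\rangle .$$

Choose $K$ real with $\beta\ne0$.

Rotate the first basis vector towards the second through an angle $\theta$, and adjoin the spectral subspace continuing $U_i\ominus\mathbb Ru$. Use the result as the mode-$i$ subspace. Then perform the other $k-1$ steps, choosing the projectors near those of $x_*$. This gives a holomorphic map

$$y^+=\Psi(g,y,\theta),\qquad\Psi(g,0,0)=0 .$$

It is a sweep of complex steps whenever $a\neq0$, the ratio $b/a$ is small, and $\theta=\frac12\arctan(b/a)$.

Put $v=\partial_\theta\Psi(0)$. For $g=0$ and initial $y=0$, the objective of the mode-$j$ step is

$$\text{const}+2\theta\beta(y_j)-\|y_jB\|^2+\text{higher-order terms}.$$

So $v_j$ maximizes $2\beta(y_j)-\|y_jB\|^2$, which gives $\beta(v)=\|v_jB\|^2>0$.

*The transposition.* Put $\mu=\beta(v)/(2\sigma^2)$. Let $\zeta$ range over a bounded disc, and suppose that $y=g^e(\zeta v+O(g))$ with $e\ge2$. As $g\to0$,

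$$\theta=g^{e-1}(\mu\zeta+O(g)),\qquad y^+=g^{e-1}(\mu\zeta v+O(g)).$$

Fix $p$ with $pk\ge t-1$, and start from $y=g^{p+1}\mu^{-p}\zeta v$. After $p$ sweeps, $y=g(\zeta v+O(g))$. At the next mode-$i$ step we therefore have, uniformly in $\zeta$,

$$g^{-2}(a^2+b^2)\longrightarrow(\sigma^2+\gamma\zeta)^2+\beta(v)^2\zeta^2,\qquad\gamma=\partial_ya(0,0)v\in\mathbb R .$$

The limit has two simple zeros. Take a disc centred at $0$ that contains them. By Hurwitz's theorem, $a^2+b^2$ has a simple zero in this disc for small $g>0$.

Keeping the last $t-1$ steps maps the disc into $\Gamma_{t-1}$, and $\zeta=0$ gives a constant sequence. The two eigenvalues differ by $2\sqrt{a^2+b^2}$. A loop from $\zeta=0$ around the simple zero exchanges them and fixes all others. This is the required transposition. ∎

On $\Gamma_t$, the point $x^t$ is locally a holomorphic function of $(A,x^0)$. By connectedness, $\partial x^t/\partial x^0$ has the same rank everywhere outside a nowhere dense analytic subset.

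A real HOOI step taken from $\Gamma_{t-1}^\circ$ is unique and is a complex step. Also, a nonzero holomorphic function vanishes on only a null set of real points. Induction on $t$ and Fubini's theorem now give the following for almost every real $A$.

**(R)** For each $p$, the iterate $T^p$ is uniquely defined and smooth on an open set of full measure, and its derivative has a constant rank $\nu_p$ almost everywhere.

By lower semicontinuity, the rank nowhere exceeds $\nu_p$ on that set.

### Saddles have null basins

Fix $A$ satisfying (R) and Proposition 7. Let $x^*$ be one of the finitely many possible limits, and suppose that $Q(v_0)>0$ for some $v_0$.

Let $\mathcal W$ be the closed set of points whose $T$-orbits stay in a small closed ball around $x^*$. By (6), the differences $v_p$ between two such orbits satisfy

$$Q(v_{p+1})\ge Q(v_p)+c|v_p|^2 .$$

If $Q$ of the difference is ever positive, it grows geometrically, which is impossible. So $\mathcal W$ meets each line parallel to a direction with $Q>0$ at most once. Hence $\mathcal W$ is a null set.

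The ranks $\nu_p$ are nonincreasing, so they equal some $\nu$ for all $p\ge p_0$. Choose an open ball $O$ around $x^*$ whose first $p_0$ iterates stay in the closed ball above. Put $\varphi=T^{p_0}|_O$ and $Y=\varphi(O)$. Then $\varphi^{-1}(\mathcal W)\subset\mathcal W$ is null.

We claim that $Y\cap\mathcal W$ has zero $\nu$-dimensional Hausdorff measure. Since $\varphi$ is semialgebraic, the points where its rank is below $\nu$ have an image of dimension below $\nu$. Near every other point, $\varphi$ is a submersion onto a $\nu$-dimensional manifold. There, by Fubini's theorem, a set with null preimage is null. A countable cover proves the claim.

For $p\ge p_0$, the map $T^p$ has rank $\nu$ almost everywhere. The constant rank theorem and the claim show that $(T^p)^{-1}(Y\cap\mathcal W)$ is null. An orbit converging to $x^*$ eventually lies in both $Y$ and $\mathcal W$. So the basin of $x^*$ is null.

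Finally, $F(x^0)>0$ for almost every $x^0$. By part (a), almost every run converges to a nondegenerate critical point. We have shown that $Q\le0$ there, so $Q$ is negative definite. ∎

## 6. Proof of Theorem 2

We realize a variant of Powell's cycling example [18] inside HOOI. Define

$$S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Xi=(S+I)\oplus(S-I),\qquad Z=\operatorname{diag}(1,-1,1,-1),$$

$$K=\Xi\otimes\Xi+Z\otimes I+5I .$$

Since $\|\Xi\|_2=2$, we have $0\preceq K\preceq10I$. Let $k_1,\dots,k_{16}\in\mathbb R^4\otimes\mathbb R^4$ be the columns of $K^{1/2}$. Write $\mathbb R^{20}=\mathbb R^{16}\oplus\mathbb R^4$, with standard bases $f_1,\dots,f_{16}$ and $e_1,\dots,e_4$. With superscripts denoting modes, set

$$A=\sum_{c=1}^{16}\Big(5f_c\otimes f_c\otimes f_c+f_c^{(1)}k_c^{(23)}+f_c^{(2)}k_c^{(31)}+f_c^{(3)}k_c^{(12)}\Big).$$

This tensor is invariant under cyclic permutation of the modes.

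**One step.** Consider states $U_i=\mathbb R^{16}\oplus\mathbb Ru_i$ with unit vectors $u_i\in\mathbb R^4$. The rows of $C_1$ indexed by $f_c$ are

$$5f_c\otimes f_c+\langle k_c,u_2\otimes u_3\rangle\,u_2\otimes u_3 .$$

The other four rows lie in $(\mathbb R^{16}\otimes u_3)\oplus(u_2\otimes\mathbb R^{16})$. So $C_1C_1^T$ is block diagonal, and its first block is at least $25I$. Its second block is the quadratic form

$$u\mapsto\langle K(u_3\otimes u),u_3\otimes u\rangle+\langle K(u\otimes u_2),u\otimes u_2\rangle .$$

This block is at most $20I$. Up to a multiple of $I$, it equals

$$b\,\Xi+Z,\qquad b=u_2^T\Xi u_2+u_3^T\Xi u_3 .$$

The eigenvalues of $b\,\Xi+Z$ are $\pm b\pm\sqrt{1+b^2}$. For $b\ne0$ the largest is simple. Its unit eigenvector $u$ lies in the first $2\times2$ block if $b>0$, and in the second if $b<0$. It satisfies

$$u^T\Xi u=\operatorname{sgn}b+\phi(b),\qquad\phi(b)=\frac b{\sqrt{1+b^2}} .$$

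So the step is unique and gives $U_1=\mathbb R^{16}\oplus\mathbb Ru$. The same holds in the other modes.

**The orbit.** Let $\xi_t$ be the value of $u^T\Xi u$ produced at step $t$, and let $\xi_{-1},\xi_0$ be the initial values in modes 2 and 3. Step $t$ has $b=\xi_{t-1}+\xi_{t-2}$. Thus $\xi_t=(-1)^t(1+\varepsilon_t)$ describes a run with unique steps, provided that the $\varepsilon_t$ are small, positive and strictly decreasing, and satisfy

$$\varepsilon_t=\phi(\varepsilon_{t-2}-\varepsilon_{t-1}).$$

The map $(\varepsilon,\varepsilon')\mapsto(\varepsilon',\phi(\varepsilon-\varepsilon'))$ has a hyperbolic fixed point at $0$, with eigenvalues $\lambda=(\sqrt5-1)/2$ and $-1/\lambda$. Its stable manifold is tangent to $(1,\lambda)$. Near $0$, the nonzero points of this manifold satisfy $\frac12<\varepsilon'/\varepsilon<\frac34$. Starting on it with a small $\varepsilon>0$ gives the required sequence.

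Along this run $b\to0$ with alternating signs. The updated line therefore tends to $\mathbb Re_1$ at even steps and to $\mathbb Re_3$ at odd steps. The accumulation points are the six states with $u_i\in\{e_1,e_3\}$ not all equal.

At each of them two modes agree, so the remaining mode $i$ has $b=\pm2$. Neither $e_1$ nor $e_3$ is an eigenvector of $\pm2\Xi+Z$. So $U_i$ is not invariant under $C_iC_i^T$, and the point is not critical. ∎

## 7. Proof of Theorem 3

### The algorithm

Each vertex $v$ of a finite tree carries a space $\mathbb R^{n_v}$, where $n_v=1$ is allowed. It also carries a core with one index for this space and one for each incident edge. Contracting all edges gives a tensor $B\in\bigotimes_v\mathbb R^{n_v}$. Its *tree ranks* are the ranks of the unfoldings defined by the edges.

A *step* at $v$ minimizes $f$ over the linear space of tensors obtained by varying the core at $v$. Any minimizing core may be chosen. For the Rayleigh quotient, each iterate has norm one and nonnegative inner product with its predecessor.

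A *sweep* visits every vertex and ends at a vertex called its root. The last visit to each other vertex must precede the last visit to its parent. The root and the order may vary between sweeps, but the number of steps per sweep is bounded.

After any step, the representation may be changed in any way that preserves the tensor, for example by QR factorization. The only restriction is that cores whose last visit in the current sweep came at an earlier step stay untouched. Between sweeps there is no restriction. These rules include the usual one-directional and back-and-forth tensor-train sweeps.

### Sufficient decrease

Each step $B\to B^+$ satisfies

$$f(B)-f(B^+)\ge c\|B-B^+\|^2$$

for a fixed $c>0$. In case 1 this is strong convexity. In case 2, interlacing shows that the compression of $H$ to the search space has a gap of at least $\lambda_2(H)-f(B_0)$ above its lowest eigenvalue. We then use $\sin^2\angle(B,B^+)\ge\frac12\|B-B^+\|^2$.

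In both cases the iterates lie in a compact set near which $f$ is analytic. Let $f^*$ be the limit of their values. Let $\epsilon_p$ be the sum of the step lengths in sweep $p$, and let $f^*+\Delta_p$ be the value at its end. Then

$$\Delta_{p-1}-\Delta_p\ge c_1\epsilon_p^2. \tag{7}$$

### Bounded multipliers

We apply the Łojasiewicz inequality to a Lagrangian, as in [6, 7]. The new point is that its multipliers stay bounded even when ranks collapse. They come from the telescoping of projectors used in [15].

Fix a sweep of length $\epsilon$ ending at $B$, and put $g=\nabla f(B)$. Number the non-root vertices $1,\dots,m$ in the order of their last visits. For each such vertex $v$, split the tensor space into the factor belonging to the subtree at $v$ and the complementary factor. Define:

- $U_v$, the subspace of the first factor spanned by the contractions of the final cores of the subtree;
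- $V_v$, the subspace of the second factor spanned by the contractions of the other cores at the last visit to $v$;
- $L_v$ and $B^{(v)}$, the search space and the minimizer at that visit.

Put $P_v=P_{U_v}\otimes I$ and $Q_v=I\otimes P_{V_v}$. Any two of the $P_v$ act on disjoint modes or have nested ranges, so they commute. Put $\Pi_v=P_1\cdots P_v$ and $\Pi_0=I$.

The projector onto $L_v$ is $Q_v\prod_wP_w$, where $w$ ranges over the children of $v$. At the last visit to $v$, all cores numbered below $v$ are final, so $L_v\subset\operatorname{ran}\Pi_{v-1}$. These two facts give $\Pi_{v-1}Q_v=\Pi_{v-1}P_{L_v}=P_{L_v}$. Transposing,

$$Q_v\Pi_{v-1}=P_{L_v}. \tag{8}$$

The last search space of the sweep is $\operatorname{ran}\Pi_m$, so $\Pi_mg=0$. Hence

$$g=\sum_{v=1}^mY_v,\qquad Y_v=(I-P_v)\Pi_{v-1}g,\qquad\|Y_v\|\le\|g\|. \tag{9}$$

Optimality gives $P_{L_v}\nabla f(B^{(v)})=0$. Also $Q_vB^{(v)}=B^{(v)}$ and $\|B-B^{(v)}\|\le\epsilon$. With (8), we obtain

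$$P_vY_v=0,\qquad Q_vY_v=O(\epsilon),\qquad(I-P_v)B=0,\qquad(I-Q_v)B=O(\epsilon). \tag{10}$$

The constants are independent of the sweep.

Now regard $B$, the tensors $Y_v$, and square matrices $S_v,T_v$ acting on the two factors as free variables. Define the analytic function

$$\mathcal L=f(B)-\sum_v\langle Y_v,(S_v\otimes T_v)B\rangle .$$

Evaluate it at the $B$ and $Y_v$ above, with $S_v=I-P_{U_v}$ and $T_v=I-P_{V_v}$. By (9) and (10):

- its value is $f(B)$;
- its derivatives in $Y_v$ and $T_v$ vanish, since $(S_v\otimes I)B=0$;
- its derivative in $S_v$ is $O(\epsilon)$, since $(I\otimes T_v)B=O(\epsilon)$;
- its derivative in $B$ is $g-\sum_v(I-Q_v)Y_v=\sum_vQ_vY_v=O(\epsilon)$.

These evaluation points lie in a fixed compact set. Only finitely many functions $\mathcal L$ occur, one for each root.

### Finite length

The Łojasiewicz inequality [14] states that near any point $z_0$, an analytic function satisfies

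$$|\mathcal L(z)-\mathcal L(z_0)|^\theta\le\mathrm{const}\cdot\|\nabla\mathcal L(z)\|$$

for some $\theta\in(0,1)$. Cover the part of our compact set where $\mathcal L=f^*$ by finitely many such neighbourhoods. For all large $p$ and a single $\theta$, this gives

$$\Delta_p^\theta\le c_2\epsilon_p .$$

Combining this with (7) and the concavity of $s\mapsto s^{1-\theta}$ yields

$$\epsilon_{p+1}^2\le c_3\,\epsilon_p\big(\Delta_p^{1-\theta}-\Delta_{p+1}^{1-\theta}\big).$$

Therefore

$$2\epsilon_{p+1}\le\epsilon_p+c_3\big(\Delta_p^{1-\theta}-\Delta_{p+1}^{1-\theta}\big).$$

Summing over $p$, as in [1], gives $\sum_p\epsilon_p<\infty$. So the tensors converge to some $B^*$.

### Criticality

Pass to a subsequence of sweeps with a fixed root along which the projectors and multipliers converge. By (9) and (10),

$$\nabla f(B^*)=\sum_vY_v^*,\qquad Y_v^*\in(U_v^*)^\perp\otimes(V_v^*)^\perp,\qquad B^*\in U_v^*\otimes V_v^* .$$

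So in the unfolding at the edge above $v$, the matrix $Y_v^*$ is normal at $B^*$ to the manifold of matrices of the same rank as $B^*$. Hence $\nabla f(B^*)$ is normal to the manifold on which all tree ranks are fixed. ∎

### Proof of the Corollary

Use a star with the factors $W_i$ at the leaves and the Tucker core at the centre. Take $f(B)=\|A-B\|^2$, and sweep in the order leaf 1, centre, leaf 2, centre, and so on.

A minimizing factor at leaf $i$ is $C_i(W_i^TC_i)^+$. Its range equals that of $C_iC_i^TW_i$, and so lies in the range of any orthonormal polar factor $W_i^{\rm new}$. Write the minimizer as $W_i^{\rm new}G$ and absorb $G$ into the central core. The following step at the centre returns exactly $B(x)$ for the updated subspaces. Theorem 3 now applies. ∎
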